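\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\km}{\bar k}
\newcommand{\Ex}{\mathbb{E}}

\title{Approximation schemes for colorful bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In colorful bin packing, a sequence of items with sizes and colors has to be packed, in the given order, into unit bins, so that no item directly follows an item of its own color in a bin. The optimum of this problem is the benchmark for the online algorithms in the area, but to our knowledge no approximation ratio below $3$ was known for it, even for two colors. We determine its asymptotic and absolute approximability. For every $\eps>0$ we give a deterministic polynomial time algorithm that uses at most $\lceil(1+\eps)\OPT\rceil$ bins, for arbitrary sizes and any number of colors. This also yields an absolute approximation ratio of $\frac32$, which is best possible unless P$=$NP. We prove the same results for the version in which the items may be reordered, where a scheme was known only for two colors.
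\end{abstract}

\section{Introduction}

An input of colorful bin packing is a sequence of items $1,\ldots,n$, where item $t$ has a rational size $s_t\in[0,1]$ and a color $c_t$. The number of colors is not bounded, and we name the colors by integers between $1$ and $n$. We write $s(A)$ for the total size of a set $A$ of items. A set of items, possibly empty, is a \emph{pseudo-bin} if no two consecutive items have the same color when the set is listed in the order of the input. A \emph{bin} is a pseudo-bin of total size at most $1$. The goal is to partition the items into as few bins as possible.

We call this the \emph{ordered} version; it is also known as the restricted offline problem. In the \emph{unordered} version the algorithm may first permute the input. The two optima can be far apart, since a long run of red items followed by an equally long run of blue items, all of size zero, fits into one bin only after reordering \cite{DE}. For this reason online algorithms are compared with the ordered optimum. We denote by $\OPT$ the optimum of the version under discussion. An algorithm has absolute approximation ratio $\alpha$ if it always uses at most $\alpha\cdot\OPT$ bins. An asymptotic approximation scheme gives, for every $\eps>0$, a polynomial time algorithm that uses at most $(1+\eps)\OPT$ bins plus a constant.

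The case of two colors, black and white bin packing, was introduced by Balogh et al.\ \cite{BWon}. Their $3$-competitive algorithm forms pseudo-bins without looking at the sizes, and cuts them into bins by Next Fit. D\'osa and Epstein \cite{DE} considered any number of colors. They gave a $4$-competitive algorithm of the same kind, and a lower bound of $2$ that holds already for two colors. B\"ohm et al.\ \cite{BDESV} improved these bounds to $3.5$ and, for at least three colors, to $2.5$. They also characterized the ordered optimum for zero size items. Offline, a partition into the smallest number of pseudo-bins can be found by bipartite matching, and cutting it by Next Fit gives a $3$-approximation. We know of no better published guarantee for the ordered version.

For the unordered version with two colors, Balogh et al.\ \cite{BWoff} gave an asymptotic approximation scheme, even a fully polynomial one, and an absolute ratio of $\frac32$. For more colors there are exact methods \cite{BSM}, and linear time algorithms for zero sizes and for equal sizes \cite{ACCFJ}. The latter paper proposes both the ordered version and approximation for general sizes as further problems. The related knapsack problem was studied in \cite{CHM}, and it has a fully polynomial scheme \cite{CF}. A prescribed order can rule out an approximation scheme, as it does for bin packing with two open bins \cite{CSW}.

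We show that this does not happen here. For both versions and every $\eps>0$, a packing into at most
\[ \lceil(1+\eps)\OPT\rceil \]
bins can be found in polynomial time (Theorems \ref{main} and \ref{unordered}). Consequently, the best absolute approximation ratio of both versions is exactly $\frac32$ unless P$=$NP (Corollary \ref{absolute}). Our results are offline, and they do not close the gap for online algorithms. The degree of the running time grows very quickly with $1/\eps$, and we leave the existence of a fully polynomial scheme open.

Both parts of the classical scheme for bin packing \cite{FL} fail in the ordered version. A large item cannot be replaced by a smaller one, since the smaller one appears elsewhere in the sequence. Small items cannot be added greedily, since they separate items of equal colors, and an item of any size may be needed for this purpose. We handle the small items by showing that two pseudo-bins can exchange their continuations within any four consecutive items. It then suffices to control the \emph{average} load of a group of pseudo-bins. For the other items we use two scales of distance in the sequence. Items of one bin that are close together are sampled jointly from a linear program, and the resulting pieces, which are far apart, can be replaced by smaller pieces.

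We use several known ideas. Pseudo-bins come from \cite{BWon}. Linear grouping is from \cite{FL}, and the rounding of basic solutions is from \cite{KK}. Evicting items, and measuring an item against the room left in its bin, are used for partition matroids in \cite{DKS}. We also use the moving knife argument \cite{DS}, the shifting technique \cite{HM}, local distributions in the spirit of \cite{SA}, and standard discrepancy arguments \cite{Sp,LSV,DoSr}.

Section \ref{struct} shows that near-optimal solutions can be given a simple form. The algorithms are presented and analyzed in Section \ref{alg}, and Section \ref{abs} deals with the absolute ratio.

\section{Structured packings}\label{struct}

Throughout this section the order of the items is fixed.

\subsection{Loose bins}

We first create some empty space in every bin. The items that are taken out are collected in a few new pseudo-bins, called \emph{carriers}. The next lemma lets us append them to a carrier whatever its last color is.

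\begin{lemma}\label{remove}
Let $z_1,\ldots,z_j$, $j\ge5$, be consecutive items of a pseudo-bin, and let $c$ be a color. There is a segment of these items that starts at $z_2$ or $z_3$, ends at $z_{j-2}$ or $z_{j-1}$, does not start with color $c$, and whose deletion leaves a pseudo-bin.
\end{lemma}
\begin{proof}
One of $z_2,z_3$ does not have color $c$, and we start there. One of $z_{j-1},z_j$ differs in color from the item just before the start, and we end just before it.
\end{proof}

The \emph{$\kappa$-tail} of a bin $B$ is the total size of its items other than the $\kappa$ largest ones. We say that $B$ is \emph{$\kappa$-loose} if its $\kappa$-tail is at most $\kappa(1-s(B))$.

\begin{lemma}\label{loose}
If there is a packing into $m$ bins, then for every integer $q\ge1$ there is a packing into at most $m+\lceil m/q\rceil$ bins, all of which are $15q$-loose.
\end{lemma}
\begin{proof}
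Let $\kappa=15q$. Bins with $\kappa$-tail zero are left as they are. Let $B$ have $\kappa$-tail $\sigma>0$. Scan $B$, and close a \emph{chunk} whenever the items since the previous chunk reach a total size of at least $\sigma/\kappa$. At least $\kappa$ chunks are closed. Otherwise, deleting the last item of every chunk would remove fewer than $\kappa$ items and leave a total size below $\sigma$. Group the first $\kappa$ chunks into $3q$ \emph{stretches} of five consecutive chunks. Fewer than $2q$ stretches have size above $\frac1{2q}$. So we can choose $q$ stretches $W_1(B),\ldots,W_q(B)$, in this order, of size at most $\frac1{2q}$ each.

Open $\lceil m/q\rceil$ carriers and perform $q$ rounds. In round $i$, among the bins not yet treated, take the $\lceil m/q\rceil$ bins whose stretch $W_i(B)$ ends earliest (or all of them, if fewer remain), and give each its own carrier. Apply Lemma \ref{remove} to $W_i(B)$, where $c$ is the last color of the carrier, if it has one, and move the segment to the carrier. A bin $B'$ that is treated in a round $i'>i$ has $W_i(B')$ ending after $W_i(B)$, so $W_{i'}(B')$ starts after $W_i(B)$. Hence the carriers are pseudo-bins. Each has size at most $\frac12$, and is thus a $\kappa$-loose bin. The segment removed from $B$ contains the third chunk of its stretch. Therefore $B$ now has empty space at least $\sigma/\kappa$, while its $\kappa$-tail has not grown.
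\end{proof}

\subsection{Relaxed packings}

Fix $\eps>0$ such that $1/\eps$ is an integer, and let
\[ \kappa=15/\eps,\qquad \gamma=1/(2\kappa+2). \]
From now on, constants and the $O(\cdot)$ notation may depend on $\eps$, and on nothing else.

We mark every item as \emph{fixed} or \emph{free}. The \emph{free load} of a pseudo-bin is the total size of its free items. A \emph{format} is a pair $(k,R)$, where $k\ge1$ is an integer and $0\le R\le1$. A pseudo-bin fits this format if it has at most $k$ fixed items, their total size is at most $1-R$, and each of its free items has size at most
\[ \mu(k,R)=\frac{\gamma R}{27k}. \]
A \emph{relaxed packing} is a partition into pseudo-bins, each assigned a format that it fits, such that the pseudo-bins of every format $(k,R)$ have average free load at most $(1-\gamma)R$. A single pseudo-bin may be heavily overloaded. We show that this can be repaired at no cost.

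\begin{lemma}\label{cross}
Let $A,B$ be disjoint pseudo-bins, and let $z_1,\ldots,z_4$ be consecutive items of $A\cup B$. Then $A\cup B$ can be partitioned into pseudo-bins $A',B'$, such that $A'$ agrees with $A$ before $z_1$ and with $B$ after $z_4$, and $B'$ agrees with $B$ before $z_1$ and with $A$ after $z_4$.
\end{lemma}
\begin{proof}
Consider the five cuts just before and just after these items. If exchanging the suffixes of $A$ and $B$ at one of them gives two pseudo-bins, we are done. Assume that all five exchanges fail.

Let $1\le i\le4$, say with $z_i\in A$. The last item of $B$ before $z_i$ cannot have the color of $z_i$. If it did, both prefixes would end with the same color at the cut after $z_i$, and the exchange there would succeed. As the exchange just before $z_i$ fails, we get the following.
\begin{itemize}
\item[($*$)] The item $z_i$ has a predecessor in its own pseudo-bin, and the first item of the other pseudo-bin after $z_i$ exists and has the color of this predecessor.
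\end{itemize}
If $z_i$ and $z_{i+1}$ were in the same pseudo-bin, ($*$) would give $z_i$ the color of its predecessor. So by symmetry we may assume $z_1,z_3\in A$ and $z_2,z_4\in B$. Let $z_{-1}$ and $z_0$ be the predecessors of $z_1$ in $A$ and of $z_2$ in $B$, and let $z_5$ be the successor of $z_3$ in $A$. Items $z_i$ and $z_{i+2}$ always differ in color, and by ($*$), $z_{i-2}$ and $z_{i+1}$ have the same color for $1\le i\le4$. Hence $z_i$ and $z_{i+1}$ differ in color for $i=1,2,3$, and so do $z_0$ and $z_5$. Putting all four items into $A'$ gives the required partition.
\end{proof}

\begin{lemma}\label{balance}
A relaxed packing with $M$ pseudo-bins can be turned into a packing with at most $M$ bins in time polynomial in $M$ and the length of the input.
\end{lemma}
\begin{proof}
Consider one format $(k,R)$, and let $\mu=\mu(k,R)$. If $\mu=0$, its pseudo-bins are already bins. Otherwise, suppose that the free load of $A$ exceeds that of $B$ by $\delta>27k\mu$. The fixed items split the free items of $A\cup B$ into at most $2k+1\le3k$ runs. In one of the runs, the size in $A$ exceeds the size in $B$ by at least $9\mu$. Let $W$ be the shortest prefix of this run with an excess of at least $9\mu$. Its excess is below $10\mu$, and it has at least nine items.

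Apply Lemma \ref{cross} to the first four items of $W$, and then to its last four items. Items outside $W$ stay where they were, and all items of $W$ change sides, except possibly for these eight. The net size $\theta$ that moves from $A$ to $B$ therefore satisfies $\mu\le\theta\le18\mu$. The sum of the squared free loads drops by $2\theta(\delta-\theta)\ge\mu^2$. This sum is at most $(n\mu)^2$, so the process stops after at most $n^2$ steps. At that point every free load is at most $(1-\gamma)R+27k\mu=R$. No fixed item has moved, so all the pseudo-bins are bins.
\end{proof}

\subsection{A structure theorem}

Next we arrange that the pseudo-bins come in a constant number of types. Suppose that the input is split into $E$ intervals, called \emph{epochs}, and that a map $h$ sends the colors to $K$ \emph{labels}. The label of item $t$ is $h(c_t)$. Items with different labels have different colors.

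A \emph{pattern} declares every epoch to be empty, fixed or free, and it prescribes a first label and a last label for every non-empty epoch. The last label of a non-empty epoch must differ from the first label of the next non-empty epoch. A \emph{type} $\tau$ consists of a format $(k,R)$ and a pattern.
\begin{itemize}
\item A \emph{skeleton} of type $\tau$ is a set $C$ of items with $|C|\le k$ and $s(C)\le1-R$ that meets exactly the fixed epochs. In each of them, its first and last items have the prescribed labels, and its consecutive items have different labels.
\item A \emph{filler} for $\tau$ and a free epoch $e$ is a non-empty pseudo-bin inside $e$. Its items have size at most $\mu(k,R)$, and its first and last items have the prescribed labels.
\end{itemize}
Take any skeleton of type $\tau$, marked as fixed, and any one filler for each free epoch, marked as free. Their union is a pseudo-bin that fits $(k,R)$, and we say that it has type $\tau$. A \emph{plan} specifies the epochs, the map $h$, a set of types, and a number $M_\tau$ for each of these types.

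\begin{theorem}\label{structure}
There are constants $\km,E,K,T$, and a list of plans computable in polynomial time, with the following properties. Every plan has $E$ epochs, $K$ labels, and at most $T$ types, all with $k\le\km$. For some plan in the list there is a relaxed packing consisting of $M_\tau$ pseudo-bins of each type $\tau$, where $\sum_\tau M_\tau\le e^{7\eps}\OPT+O(1)$.
\end{theorem}
\begin{proof}
By Lemma \ref{loose} there is a packing into $m_1\le(1+\eps)\OPT+1$ bins that are $\kappa$-loose. We modify it in four steps.

\medskip\noindent\textbf{1. Formats.}
Let $J=972\kappa/\gamma$ and $\km=9\cdot2^J\kappa$. Consider a bin $B$ with empty space $\rho$ and item sizes $a_1\ge a_2\ge\cdots$, padded with zeros. Summing over the $J$ values $\ell=2\kappa,4\kappa,\ldots,2^J\kappa$ gives
\[ \sum_\ell \frac\ell2\,a_\ell\le\sum_{i>\kappa}a_i\le\kappa\rho . \]
So one of these values has $\ell a_\ell\le\gamma\rho/486$. Let $k=9\ell$, and call the $\ell$ largest items of $B$ \emph{big} (all its items, if there are fewer). Let $\sigma\le\kappa\rho$ be the total size of the other items, and let $R_0=\rho+\sigma$ be the room left by the big items. Then $\sigma\le(1-2\gamma)R_0$, and every item that is not big has size at most $\gamma R_0/(54k)$.

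If $R_0\ge\eps$, call $B$ \emph{wide}, and let $R$ be a multiple of $\gamma\eps/2$ in $[(1-\gamma)R_0,(1-\gamma/2)R_0]$. Otherwise call $B$ \emph{narrow}, and let $R=(1-\gamma)R_0$. Assign the format $(k,R)$ to $B$. In both cases the following hold.
\begin{itemize}
\item We have $\sigma\le(1-\gamma)R$.
\item Items that are not big have size at most $\mu(k,R)$.
\item The big items together with any $k$ other items of $B$ have total size at most $1-R$.
\end{itemize}
The formats of wide bins and the extra format $(1,1)$ are called \emph{shared}. There are at most $F=2J/(\gamma\eps)+1$ of them.

\medskip\noindent\textbf{2. Epochs.}
Let $E=2\km F/\eps$, and choose the epochs so that each contains at most $\lceil\km m_1/E\rceil$ big items. An epoch is \emph{active} for $B$ if it contains a big item of $B$. A \emph{run} of $B$ is a maximal set of consecutive items of $B$ that lie in one active epoch and are not big. Every run is next to a big item of its epoch. So $B$ has at most $2\ell$ runs, and an epoch contains at most $2\lceil\km m_1/E\rceil$ runs in total. Open this number of carriers for each shared format.

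Go through the epochs in order. From every run of at least five items, move a segment to a carrier by Lemma \ref{remove}, using distinct carriers within an epoch. A wide bin uses carriers of its own format, and a narrow bin uses carriers of format $(1,1)$. Mark the items that remain in $B$ in its active epochs as fixed. There are at most $\ell+4\cdot2\ell=k$ of them. All other items, including those in carriers, are free. Finally, add $\lceil2\eps m_1\rceil$ empty pseudo-bins of format $(1,1)$.

Every pseudo-bin fits its format. A wide bin contributes free load at most $\sigma\le(1-\gamma)R$ to its own format, counting its items in carriers. The carriers of format $(1,1)$ receive a total size of at most $\eps m_1$. Each narrow bin has free load at most $(1-\gamma)R$ on its own. Thus we have a relaxed packing, with $m_2\le(1+3\eps)m_1+O(1)$ pseudo-bins. Within one epoch, the items of a pseudo-bin are all fixed or all free.

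\medskip\noindent\textbf{3. Labels.}
Two consecutive items of a pseudo-bin form a \emph{critical pair}, unless they are free and lie in the same epoch. A pseudo-bin has fewer than $\km+E$ critical pairs. Let $K=(\km+E)/\eps$. There is a family of polynomially many maps from the colors to $K$ labels, computable in polynomial time, such that any two colors collide under at most a $1/K$ fraction of the maps \cite{CW}. For some map $h$ in this family, at most $\eps m_2$ critical pairs have equal labels. Cut the pseudo-bins at these pairs. The parts keep their formats, and parts of narrow bins are still called narrow. We get a relaxed packing with $m_3\le(1+\eps)m_2$ pseudo-bins, each of which has a type.

\medskip\noindent\textbf{4. Grouping.}
The narrow pseudo-bins may still have many values of $R$. Divide them into a constant number of classes according to $k$ and the pattern. Number the $\nu$ members of a class so that $R_1\le\cdots\le R_\nu$, and let $g=\lceil\eps\nu/E\rceil$. Call the indices $1,1+g,1+2g,\ldots$ and $\nu$ \emph{anchors}. There are at most $E/\eps+1$ of them.

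For $g<i\le\nu$, combine the skeleton of member $i$ with the fillers of member $i-g$. Give the result the format $(k,R_j)$, where $j$ is an anchor with $i-g\le j\le i$. Since $R_{i-g}\le R_j\le R_i$, it fits this format and has free load at most $(1-\gamma)R_j$. The skeletons of the first $g$ members and the fillers of the last $g$ members are left over. Split them by epochs into at most $2gE\le2\eps\nu+2E$ pseudo-bins, with format $(k,R_1)$ for parts of skeletons and $(k,R_\nu)$ for fillers. These pseudo-bins also have types and satisfy the bound on the free load.

\medskip
Now the number of types is bounded by a constant $T$. The number of pseudo-bins is at most $(1+2\eps)m_3+O(1)\le e^{7\eps}\OPT+O(1)$. Every value of $R$ is either a multiple of $\gamma\eps/2$, or equals $(1-\gamma)(1-s(A))$ for a set $A$ of at most $\km$ items. Hence there are polynomially many candidates for the epochs, for $h$, for the types and for the numbers $M_\tau=O(n)$. We list all their combinations.
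\end{proof}

\section{Algorithms}\label{alg}

We start with inputs that need few bins. We then give the scheme for the ordered version, and finally adapt it to the unordered version.

\subsection{A constant number of bins}

\begin{proposition}\label{few}
For every fixed $m_0$ and for both versions, there is a polynomial time algorithm that uses at most $\OPT+1$ bins whenever $\OPT\le m_0$.
\end{proposition}
\begin{proof}
Let $\kappa_0=15m_0$. Apply Lemma \ref{loose} with $q=m_0$, using an optimal order of the items in the unordered version. It gives a packing into at most $\OPT+1$ bins that are $\kappa_0$-loose. Guess the number of these bins and the $\kappa_0$ largest items of each (all its items, if it has fewer). Let $R_j$ be the room that these items leave in bin $j$. The other items of this bin have total size at most $R_j\kappa_0/(\kappa_0+1)$. So they still fit if the sizes of items placed in bin $j$ are rounded up to multiples of $R_j/((\kappa_0+1)n)$. (If $R_j=0$, only items of size zero are allowed.) Each rounded load takes one of polynomially many values.

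In the ordered version, a dynamic program scans the input, sends the guessed items to their bins, and records the rounded load and the last color of every bin. In the unordered version, a set of $\nu$ items can be arranged as a pseudo-bin exactly when no color occurs more than $\lceil\nu/2\rceil$ times, and the arrangement can be found efficiently \cite{BSM}. As in \cite{CHM}, we scan the items sorted by color. For every bin we record the rounded load, the number of items, the number of items of the current color, and the largest number of items of one color. Both programs have polynomially many states.
\end{proof}

\subsection{A new algorithm}

The algorithm has an integer parameter $N\ge2$, which will be chosen at the end. The $O(\cdot)$ notation never hides a dependence on $N$. Let $D=N^{4N+2}$. For every plan of Theorem \ref{structure} with $M=\sum_\tau M_\tau\ge D$, the algorithm solves the linear program below, and rounds the solution if one exists. It returns the best packing found.

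We regard the type as a part of a skeleton, so one set of items may give several skeletons. A \emph{pool} is a pair $\pi=(\tau,e)$, where $e$ is a free epoch of $\tau$. Every pool has four \emph{roles}, called single, first, middle and last, which describe the position of an item in a filler. Let $d=O(1)$ be the total number of roles. For a role $r$ of $\pi$, let $\mu_r=\mu(k,R)$, where $(k,R)$ is the format of $\tau$. An item is \emph{eligible} for $r$ if it lies in $e$, its size is at most $\mu_r$, and it has the prescribed first label (for the roles single and first) and the prescribed last label (for the roles single and last).

The program has a non-negative variable $x_C$ for every skeleton $C$, and $y_{t,r}$ for every item $t$ and role $r$, where $y_{t,r}=0$ unless $t$ is eligible. For every pool $\pi$ it has a non-negative variable $f^\pi_{uv}$ for all items $u<v$ of different colors, which expresses that $v$ follows $u$ in a filler. Let $w_t=\sum_{C\ni t}x_C$ be the \emph{weight} of $t$. The constraints are
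\begin{align}
\textstyle\sum_{C\text{ of type }\tau}x_C&=M_\tau &&\text{for every type }\tau,\label{c1}\\
\textstyle w_t+\sum_r y_{t,r}&=1&&\text{for every item }t,\label{c2}\\
\textstyle\sum_t\,(y_{t,\mathrm{single}(\pi)}+y_{t,\mathrm{first}(\pi)})&=M_\tau&&\text{for every pool }\pi=(\tau,e),\label{c3}\\
\textstyle y_{t,\mathrm{first}(\pi)}+y_{t,\mathrm{middle}(\pi)}&=\textstyle\sum_v f^\pi_{tv}&&\text{for every }t\text{ and }\pi,\label{c4}\\
\textstyle y_{t,\mathrm{middle}(\pi)}+y_{t,\mathrm{last}(\pi)}&=\textstyle\sum_u f^\pi_{ut}&&\text{for every }t\text{ and }\pi,\label{c5}\\
\textstyle\sum_r\sum_t s_ty_{t,r}&\le\textstyle(1-\gamma)R\sum_\tau M_\tau&&\text{for every format }(k,R),\label{c6}
\end{align}
where in (\ref{c6}) the sums run over the roles and the types of this format.

We add the following \emph{local constraints}. For every set $H$ of at most $D$ items there is a probability distribution $\lambda_H$ on the families of pairwise disjoint skeletons that all meet $H$. Every skeleton $C$ that meets $H$ must belong to the random family with probability exactly $x_C$. These constraints are linear in $x$ and in the probabilities. A family has at most $D$ members, so the whole program has polynomial size. A relaxed packing that follows the plan gives a feasible solution, in which every $\lambda_H$ is concentrated on one family.

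\subsection{Analysis}

We round the skeletons first and the roles second, and then we build the fillers by matchings. The number of free items may be far larger than $M$, so the rounding errors must not grow with $n$. It will suffice to control them on \emph{test sets}. A test set is an interval in one of two orders: the order of the input, and the order by color with ties broken by the input order.

The first lemma combines the discrepancy bound for two orders \cite{Sp} with rounding digit by digit \cite{LSV,DoSr}. We prove it since we also need to control the sizes.

\begin{lemma}\label{disc}
Let every item $t$ of a set $X$ have a rational probability vector $(p_{t,r})_r$ on $d$ roles, such that $p_{t,r}>0$ implies $s_t\le\mu_r$. In polynomial time we can give every $t\in X$ a role $r$ with $p_{t,r}>0$, so that the following hold for every role $r$. For every test set $I$, the number of items of $I$ with role $r$ differs from $\sum_{t\in I\cap X}p_{t,r}$ by at most $7d$. The items with role $r$ have total size at most $\sum_{t\in X}s_tp_{t,r}+7d\mu_r$.
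\end{lemma}
\begin{proof}
We first show that every non-empty $Y\subseteq X$ has signs $\chi_t=\pm1$ such that $|\sum_{t\in I\cap Y}\chi_t|\le6$ for all test sets $I$, and $|\sum_{t\in Y}\chi_ts_t|\le\max_{t\in Y}s_t$. In each of the two orders, pair the first item of $Y$ with the second, the third with the fourth, and so on. The pairs form paths and even cycles. List $Y$ by traversing these components one after another, and alternate the signs along the list. Then every pair has opposite signs. Now negate the signs one at a time along the list. The sum $\sum\chi_ts_t$ moves to its own negative in steps of at most $2\max_Y s_t$, so we can stop when its absolute value is at most $\max_Y s_t$. At that time at most two pairs have equal signs. The set $I\cap Y$ consists of pairs and of at most two further items, which gives the bound of $6$.

Let $L=\lceil\log_2n\rceil$. Round the entries of every vector up or down to multiples of $2^{-L}$, keeping their sum equal to $1$. For every role, this changes the sum over a test set by at most $1$, and the total size by at most $\mu_r$. For $j=L,\ldots,1$ proceed as follows. Every vector has an even number of entries that are odd multiples of $2^{-j}$, and we pair these entries arbitrarily. For every two roles $r<r'$, take the signs above for the set of items that paired $r$ with $r'$. Add $\chi_t2^{-j}$ to $p_{t,r}$ and subtract it from $p_{t,r'}$. All entries become non-negative multiples of $2^{-j+1}$, and zero entries remain zero. This step changes the sum of a role $r$ over a test set by at most $6d2^{-j}$, and its total size by at most $d2^{-j}\mu_r$. At the end the vectors are integral, and summing over $j$ gives the bounds.
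\end{proof}

The next lemma is the main rounding step.

\begin{lemma}\label{round}
Given a solution of the program with $M\ge D$, we can compute in polynomial time an integer $\Delta=O(M/N)$ and a partition of the items into skeletons, discarded items, and items with roles for which they are eligible, such that the following hold.
\begin{itemize}
\item[(a)] There are between $M_\tau-\Delta$ and $M_\tau$ skeletons of each type $\tau$, and at most $\Delta$ discarded items.
\item[(b)] For every role $r$ and test set $I$, the number of items of $I$ with role $r$ differs from $\sum_{t\in I}y_{t,r}$ by at most $\Delta$.
\item[(c)] The items with role $r$ have total size at most $\sum_ts_ty_{t,r}+\Delta\mu_r$.
\end{itemize}
\end{lemma}
\begin{proof}
We consider only skeletons with $x_C>0$. Every weight is at most $1$, and the total weight is at most $\km M$.

\medskip\noindent\textbf{1. Two scales.}
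For $0\le i\le N$, put two items into the same level-$i$ interval if they lie in the same epoch and have the same value of $\lfloor N^{-4i}\sum_{u<t}w_u\rfloor$. These partitions are nested. Call a skeleton \emph{bad} for level $i<N$ if two of its consecutive items lie in the same level-$(i+1)$ interval but in different level-$i$ intervals. A skeleton is bad for fewer than $\km$ levels. So we can fix a level $i$ whose bad skeletons have total $x$-value at most $\km M/N$. The other skeletons are \emph{good}.

Let $b=N^{4i}$, and note that $M\ge D\ge N^6b$. Call the intervals of level $i$ \emph{blocks}, and those of level $i+1$ \emph{superblocks}. A block has weight at most $2b$, and there are $O(M/(N^4b))$ superblocks. A good skeleton meets at most one block of each superblock.

A \emph{piece} is a non-empty intersection of a skeleton with a block. The \emph{mass} $z_P$ of a piece $P$ is the sum of $x_C$ over all skeletons, good or bad, whose intersection with its block is $P$. Then $\sum_{P\ni t}z_P=w_t$, so $z_P\le1$ and $\sum_Pz_P\le\km M$. The \emph{kind} of a piece consists of its superblock, its number of items, and the labels of its first and last items.

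Let $g=N^3b$. Sort the pieces of each kind by non-decreasing total size, and cut this list into \emph{buckets}. Every bucket $\beta$ has mass $z_\beta<g+1$, and all but the last bucket of a kind have mass at least $g$. There are $O(M/(Ng))$ kinds and $O(M/g)$ buckets.

\medskip\noindent\textbf{2. Selecting pieces.}
We describe a random selection and then derandomize it. Call an item \emph{heavy} if $w_t\ge1/N$. Let $Q$ be a block, and let $H$ be its set of heavy items, so $|H|\le2Nb\le D$. Draw a family from $\lambda_H$, and select $C\cap Q$ for each of its members $C$. In addition, for every skeleton $C$ that meets $Q$ but not $H$, toss a coin and select $C\cap Q$ with probability $x_C$. All these experiments, over all blocks, are independent.

Let $Z_P$ be the number of times that $P$ is selected, and let $Z_t=\sum_{P\ni t}Z_P$ and $Z_\beta=\sum_{P\in\beta}Z_P$. Then $\Ex Z_P=z_P$ and $\Ex Z_t=w_t$. A heavy item always has $Z_t\le1$. For any other item, $Z_t$ is a sum of independent zero-one variables, so $\Ex[Z_t(Z_t-1)]\le w_t^2\le w_t/N$. Hence
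\begin{equation}\label{e1}
\Ex\sum_tZ_t(Z_t-1)=O(M/N).
\end{equation}
One experiment selects at most $2Nb$ pieces. Therefore every sum $Y=\sum_P\alpha_PZ_P$ with $0\le\alpha_P\le\km$ has variance at most $2Nb\km\cdot\Ex Y$. In particular,
\begin{equation}\label{e2}
\Ex\sum_\beta(Z_\beta-z_\beta)^2=O(NbM).
\end{equation}

Let $p_{t,r}=y_{t,r}/(1-w_t)$ if $w_t<1$, and $p_{t,r}=0$ otherwise. Split each of the two orders into $O(N)$ intervals of weight $O(M/N)$, called \emph{cells}. Let $\mathcal Y$ consist of the following $O(N)$ sums, for all cells $S$ and roles $r$:
\[ \sum_{t\in S}Z_t,\qquad \sum_{t\in S}p_{t,r}Z_t,\qquad \sum_t\frac{s_t}{\mu_r}\,p_{t,r}Z_t . \]
The last sum is omitted if $\mu_r=0$. Each of these sums has the form above and expectation $O(M)$, so
\begin{equation}\label{e3}
\Ex\sum_{Y\in\mathcal Y}(Y-\Ex Y)^2=O(N^2bM)=O(M^2/N^4).
\end{equation}

The random quantities in (\ref{e1})--(\ref{e3}) are non-negative, and they are quadratic polynomials in the variables $Z_P$. Divide each by the bound on its expectation, and add them up. Every experiment has polynomially many outcomes, so the conditional expectations of this sum can be computed in polynomial time. We fix the experiments one at a time, to outcomes of positive probability, without increasing the conditional expectation. This gives a selection in which each of the three quantities is at most three times its bound. Using the Cauchy--Schwarz inequality over the $O(M/g)$ buckets, we get
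\begin{equation}\label{e4}
\sum_tZ_t(Z_t-1)=O\Big(\frac MN\Big),\qquad
\sum_\beta|Z_\beta-z_\beta|=O\Big(\frac MN\Big),\qquad
\max_{Y\in\mathcal Y}|Y-\Ex Y|=O\Big(\frac M{N^2}\Big).
\end{equation}
A selected piece is \emph{available} if all its items have $Z_t=1$. The available pieces are disjoint, and by (\ref{e4}) only $O(M/N)$ of the selections are not available.

\medskip\noindent\textbf{3. Building skeletons.}
Restrict $x$ to the good skeletons. Consider all non-negative vectors on the good skeletons that give every type the same total value, and every bucket the same total mass, as this restriction. Compute a vertex of this polytope. It has $O(M/N)$ non-zero coordinates, since this bounds the number of equations. Round it down. The result is a multiset of good skeletons, called \emph{templates}, which may overlap. There are between $M_\tau-O(M/N)$ and $M_\tau$ templates of type $\tau$. They have at most $z_\beta<g+1$ pieces in bucket $\beta$, counted with multiplicity, and at least $\sum_Pz_P-O(M/N)$ pieces in total.

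Replace each piece of a template by an available piece from the preceding bucket of the same kind, using no available piece twice, as long as the supply lasts. The first buckets of the kinds cause $O(g\cdot M/(Ng))=O(M/N)$ failures. A bucket with predecessor $\beta$ causes at most $1+|Z_\beta-z_\beta|$ failures, plus the number of unavailable selections in $\beta$. By (\ref{e4}) there are $O(M/N)$ failures in total. Drop every template with a failure.

The pieces of a remaining template lie in distinct superblocks. Each is replaced by a piece in the same superblock, with the same number of items, the same first and last labels, and no larger size. Consecutive items inside any piece have different labels. Hence the result is a skeleton of the same type. These skeletons are disjoint, and they use at least $\sum_Pz_P-O(M/N)$ pieces. By (\ref{e4}) there are at most $\sum_Pz_P+O(M/N)$ selections. Discard the items of the unused selections. This proves (a).

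\medskip\noindent\textbf{4. Roles.}
The remaining items form the set $X=\{t:Z_t=0\}$. An item with $w_t=1$ is heavy and always has $Z_t=1$. So by (\ref{c2}), $(p_{t,r})_r$ is a probability vector for every $t\in X$. The indicator of $t\in X$ equals $1-Z_t+\max\{Z_t-1,0\}$, and $y_{t,r}=p_{t,r}(1-w_t)$. Thus for any coefficients $\alpha_t\in[0,1]$, (\ref{e4}) gives
\[ \Big|\sum_{t\in X}\alpha_tp_{t,r}-\sum_t\alpha_ty_{t,r}\Big|\le\Big|\sum_t\alpha_tp_{t,r}(Z_t-w_t)\Big|+O(M/N). \]
Let $\alpha$ be the indicator of a test set. This set consists of $O(N)$ cells and of parts of at most two further cells. On the right side, a whole cell contributes $O(M/N^2)$, and a part of a cell $S$ contributes at most $\sum_{t\in S}(Z_t+w_t)=O(M/N)$. So the right side is $O(M/N)$. By (\ref{e4}), the same holds for $\alpha_t=s_t/\mu_r$ on the items eligible for $r$. (For $\mu_r=0$, part (c) is trivial.) Applying Lemma \ref{disc} to $X$ now gives (b) and (c).
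\end{proof}

\begin{lemma}\label{paths}
If (b) holds, then the items with roles in a pool $(\tau,e)$ can be partitioned in polynomial time into at most $M_\tau+14\Delta$ pseudo-bins, at least $M_\tau-10\Delta$ of which are fillers.
\end{lemma}
\begin{proof}
Let $U$ be the set of items of the pool with role first or middle, and let $V$ be the set of those with role middle or last. Form a bipartite graph on $U$ and a copy of $V$, where $u$ is adjacent to $v$ if $u<v$ and $c_u\ne c_v$. For a set $I$ of items, let $y^U(I)$ and $y^V(I)$ be the sums over $t\in I$ of the left sides of (\ref{c4}) and (\ref{c5}), respectively.

Consider a non-empty set $A\subseteq U$. Let $u$ be its first item and $c=c_u$. Let $u'$ be its first item of another color, or $u'=n+1$ if there is none. Define
\[ \bar A=\{t:u\le t<u',\ c_t=c\}\cup\{t:t\ge u'\},\qquad
\Gamma=\{t:t>u\}\setminus\{t:u<t\le u',\ c_t=c\}. \]
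Then $A\subseteq\bar A$, and every item of $V\cap\Gamma$ is adjacent to $u$ or to $u'$. If $t\in\bar A$, then all later items of colors other than $c_t$ lie in $\Gamma$. So (\ref{c4}) and (\ref{c5}) imply $y^U(\bar A)\le y^V(\Gamma)$. Each of $\bar A$ and $\Gamma$ is a disjoint union or a difference of two test sets, and each of $U$ and $V$ involves two roles. Hence
\[ |A|\le y^U(\bar A)+4\Delta\le y^V(\Gamma)+4\Delta\le|V\cap\Gamma|+8\Delta . \]
By Hall's theorem, a maximum matching misses at most $8\Delta$ items of $U$. The totals of $y^U$ and $y^V$ are equal, so $|V|\le|U|+4\Delta$, and the matching misses at most $12\Delta$ items of $V$.

The matching links the items of the pool into paths, which are pseudo-bins. A path starts at an item with role single or first, or at an unmatched item of $V$. By (\ref{c3}) and (b), the number of paths of the former sort is within $2\Delta$ of $M_\tau$. Each of them is a filler unless it ends at an unmatched item of $U$.
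\end{proof}

\begin{theorem}\label{main}
For every $\eps>0$ there is a deterministic polynomial time algorithm for the ordered version that uses at most $\lceil(1+\eps)\OPT\rceil$ bins.
\end{theorem}
\begin{proof}
Take a plan with $M\ge D$ whose program is feasible, and apply Lemmas \ref{round} and \ref{paths}. For every type $\tau$, combine skeletons and fillers into $\max\{M_\tau-10\Delta,0\}$ pseudo-bins of type $\tau$. Every unused path becomes a pseudo-bin of free items, with the format of its pool. There are $O(\Delta)$ such paths. The $O(\Delta)$ items that were discarded or belong to unused skeletons are packed into separate bins.

For every format $(k,R)$, add empty pseudo-bins until the format has at least $\sum_\tau M_\tau+d\Delta$ pseudo-bins, where the sum is over its types. By (\ref{c6}) and (c), its total free load is at most
\[ (1-\gamma)R\sum_\tau M_\tau+d\Delta\,\mu(k,R)\le(1-\gamma)R\Big(\sum_\tau M_\tau+d\Delta\Big). \]
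So the pseudo-bins form a relaxed packing of their items. By Lemma \ref{balance} we obtain $M+O(M/N)$ bins in total. Choose $N$, as a function of $\eps$, so that this is at most $(1+\eps)M$.

The plan guaranteed by Theorem \ref{structure} has a feasible program, and it has $M\ge\OPT$ by Lemma \ref{balance}. Thus for $\OPT\ge D$ the algorithm uses at most $e^{8\eps}\OPT+O(1)$ bins. Given $\eps$, run it with a parameter $\eps'$ such that $e^{8\eps'}<1+\eps$. It then uses at most $(1+\eps)\OPT$ bins whenever $\OPT$ exceeds some constant $m_0$. For $1\le\OPT\le m_0$, Proposition \ref{few} gives $\OPT+1\le\lceil(1+\eps)\OPT\rceil$ bins. We run both algorithms and return the better packing.
\end{proof}

\subsection{Inputs that can be reordered}

The structure theorem also applies to an order that the algorithm does not know. In this case single items can replace each other, and the local constraints are not needed.

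\begin{theorem}\label{unordered}
For every $\eps>0$ there is a deterministic polynomial time algorithm for the unordered version that uses at most $\lceil(1+\eps)\OPT\rceil$ bins.
\end{theorem}
\begin{proof}
Take the relaxed packing of Theorem \ref{structure} for an optimal order, and let $M$ be its number of pseudo-bins. The candidates for $h$, for the types and for the numbers $M_\tau$ do not depend on the order, so we can guess them. The epochs now serve only as positions in the patterns.

For each label, sort the fixed items with this label by non-decreasing size, and cut them into buckets of $g=\lceil M/N\rceil$ items, where the last bucket may be smaller. There are at most $\km N+K$ buckets. The \emph{template} of a pseudo-bin consists of its type and of the list of the epochs and buckets of its fixed items, in order. Guess the largest size in every bucket, and the number of pseudo-bins with every template. There are polynomially many guesses. The output for each guess is checked for feasibility, so it suffices to analyze the correct one.

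Make every bucket a further role, with $\mu_r=1$. An item is eligible for it if it has the label of the bucket and its size is at most the largest size in the bucket. There are now at most $d'=d+\km N+K$ roles. Eligibility for the other roles is as before, without the condition on the epoch. Allow $f^\pi_{uv}$ for all ordered pairs of items of different colors. Solve (\ref{c2})--(\ref{c6}) with $w_t=0$, where the bucket roles appear in (\ref{c2}) but not in (\ref{c6}). Require in addition that $\sum_ty_{t,r}$ equals the number of items in the bucket, for each bucket role $r$. The relaxed packing gives a feasible solution. Round the solution found by Lemma \ref{disc}, with any numbering of the items. This gives (b) and (c) of Lemma \ref{round} with $\Delta=7d'$. Assume that $M\ge Nd'^2$, so that $d'\Delta=O(M/N)$.

Fill each position of a template with an item whose role is the preceding bucket of the same label. Such an item is no larger than the one it replaces. At most $Kg+d'\Delta=O(M/N)$ positions remain unfilled, and we drop their templates. Only $O(M/N)$ items with bucket roles remain unused, and we pack them into separate bins.

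The proof of Lemma \ref{paths} applies with the condition $u<v$ removed. If $A$ has a single color $c$, let $\bar A$ be the set of items of color $c$, and let $\Gamma$ be its complement. Otherwise let both be the set of all items. The matching may now produce cycles as well as paths. A cycle contains at least two colors, so it can be opened at an item that avoids any given color. Thus all the cycles of a pool can be concatenated into one further pseudo-bin.

Combine the filled templates with fillers, listing the parts in the order of the epochs in the pattern. Treat the unused parts and add empty pseudo-bins as in the proof of Theorem \ref{main}, with $\Delta$ increased to $O(M/N)$. Listing the pseudo-bins one after another defines an order in which they form a relaxed packing. Lemma \ref{balance} gives $M+O(M/N)$ bins. The choice of the parameters, and the use of Proposition \ref{few} for small values of $\OPT$, are as before.
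\end{proof}

\section{The absolute approximation ratio}\label{abs}

Since our bound exceeds $(1+\eps)\OPT$ by less than one bin, it also gives the best possible absolute ratio. The lower bound is the usual one for bin packing.

\begin{corollary}\label{absolute}
Both versions of colorful bin packing have polynomial time algorithms with absolute approximation ratio $\frac32$. Unless P$=$NP, no smaller ratio is possible for either version, even for two colors.
\end{corollary}
\begin{proof}
An input that fits into one bin can be recognized and packed directly, using the criterion in the proof of Proposition \ref{few} for the unordered version. For all other inputs, use Theorem \ref{main} or Theorem \ref{unordered} with $\eps=\frac14$. We have $\lceil5m/4\rceil\le3m/2$ for every integer $m\ge2$.

For the lower bound, take an instance of {\sc Partition} with numbers in $[0,1]$ that sum to $2$. Turn every number into a black item, followed by a white item of size zero. If the numbers can be split evenly, then two bins suffice, with every white item placed right after the black item that precedes it. Otherwise at least three bins are needed, in any order.
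\end{proof}

\end{document}
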